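\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[totalheight=9.2in,totalwidth=5.95in,centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\Kext}{K^{\rm ext}}
\newcommand{\KAi}{K_{\rm Ai}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\DeclareMathOperator{\Wt}{Wt}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\title{Path-integral kernels from a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin, Corwin and Remenik showed that the Fredholm determinant of an extended kernel, which acts on $n$ copies of an $L^2$ space, equals that of a ``path-integral'' kernel acting on one copy. We derive this identity from a single telescoping sum, which factors the first operator explicitly. The proof needs no series expansion and no inclusion-exclusion. We also state two hypotheses which the original proof uses tacitly, show that the identity can fail without either one, and shorten the proof of the companion formula for non-intersecting paths.
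\end{abstract}

\maketitle

\section{Introduction}

There are two standard formulas for the probability that the Airy$_2$ process lies below levels $s_1,\dots,s_n$ at times $t_1<\dots<t_n$. Let $H=-\Delta+x$, let $\KAi$ be the spectral projection of $H$ onto $(-\infty,0]$, and let $P_s=I-\bar P_s$ be multiplication by $\uno{x>s}$. The first formula involves an $n\times n$ matrix of operators, the extended Airy kernel:
\begin{equation}\label{e:airy1}
\det\Big(I-\big[P_{s_i}e^{(t_i-t_j)H}(\KAi-\uno{i<j}I)\big]_{i,j=1}^n\Big)_{L^2(\R)^n}.
\end{equation}
The second, due to Pr\"ahofer and Spohn \cite{PS}, involves a ``path-integral'' kernel:
\begin{equation}\label{e:airy2}
\det\big(I-\KAi+\bar P_{s_1}e^{(t_1-t_2)H}\bar P_{s_2}\cdots e^{(t_{n-1}-t_n)H}\bar P_{s_n}e^{(t_n-t_1)H}\KAi\big)_{L^2(\R)}.
\end{equation}
The Hilbert space in \eqref{e:airy2} does not grow with $n$, so one can let the times fill an interval \cite{CQR}. Borodin, Corwin and Remenik \cite{BCR} showed that the equality of \eqref{e:airy1} and \eqref{e:airy2} is an instance of a general identity. This note gives a short proof of that identity.

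\subsection{The identity in a general setting}

We label the times by $1,\dots,n$. Replace $e^{(t_i-t_j)H}$ by kernels $\cw_{i,j}$ on a measure space $X$, the Airy kernel by kernels $K_i$, and the projections $P_{s_i}$ by multiplication operators $Q_i$. Put $\cw_{i,i}=I$, $\oQ_i=I-Q_i$, $Q=\operatorname{diag}(Q_1,\dots,Q_n)$ and
\begin{equation}\label{e:ext}
\Kext_{i,j}=\cw_{i,j}K_j-\uno{i<j}\cw_{i,j}.
\end{equation}

\begin{theorem}[Theorem \ref{t:main}, without its analytic hypotheses]\label{t:intro}
Suppose that the following hold:
\begin{itemize}
\item Semigroup property: $\cw_{i,j}\cw_{j,k}=\cw_{i,k}$ for $i\le j\le k$;
\item Right-invertibility: $\cw_{i,n}\cw_{n,1}K_1=\cw_{i,1}K_1$ for all $i$;
\item Reversibility: $\cw_{i,j}K_j=\cw_{i,1}K_1\cw_{1,j}$ for all $i,j$.
\end{itemize}
Then
\[
\det(I-Q\Kext)_{L^2(X)^n}
=\det\big(I-K_1+\oQ_1\cw_{1,2}\oQ_2\cdots\cw_{n-1,n}\oQ_n\cw_{n,1}K_1\big)_{L^2(X)}.
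\]
\end{theorem}

This is Theorem 1.1, and in its precise form Theorem 3.3, of \cite{BCR}, with one caveat. The statement printed there omits two hypotheses which its proof uses. The first is that the relations imposed on $K_1$ survive when $\cw_{i,1}$ is applied on the left; this is automatic if $\cw_{1,i}$ is injective. The second is that two operators to which the cyclic property of determinants is applied are bounded. If either is dropped the statement is false (see Section \ref{s:examples}), so we include both. All our other hypotheses are among those of \cite{BCR}. We therefore cover every case to which the original argument applies, including unbounded $\cw_{i,j}$ and kernels which are trace class only after conjugation.

The proof in \cite{BCR} develops those of Prolhac and Spohn \cite[Appendix A]{ProS} and of Quastel and Remenik \cite{QRem}; a variant is used in \cite{MQR}. It removes a triangular factor $I+\sN$ of determinant one and applies the cyclic property. Most of the work lies in identifying the resulting operator. A second triangular matrix is inverted, $(I+\sN)^{-1}$ is expanded as a sum over increasing chains of times, each term is expanded again in the $\oQ_i$, and the result is collapsed by a binomial identity and a telescoping sum. The shortest earlier argument we know is that of Quastel and Rodriguez \cite[Section 2.1]{QRod}, who prove a closely related formula for the Airy line ensemble. They write the extended kernel as a column times a row minus a triangular matrix. They then expand both $(I+\sN)^{-1}$ and the path-integral kernel over chains, and match the terms. Tracy and Widom \cite[Section II]{TW} had used the same method in finite rank (see also \cite{Joh}).

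We borrow the splitting, the triangular factor and the cyclic property from these works. What we remove is the computation of $(I+\sN)^{-1}$, and with it all the expansions. The telescoping sum is a classical last-exit decomposition, and it appears in \cite{BCR} as the final step in the proof of Lemma 3.1. Our observation is that it suffices on its own. It exhibits a column $\sC$ and a row $\sB$ with
\[
I-Q\Kext=(I+\sN)(I-\sC\sB),
\]
and it also shows that $I-\sB\sC$ is the path-integral operator.

\subsection{Non-intersecting paths}

The second result of \cite{BCR} (Theorems 1.3 and 2.2 there) obtains a path-integral determinant directly, as the expectation of a multiplicative functional of non-intersecting paths on a finite graph. It too is an instance of the cyclic property, which can replace the change of basis in the original proof. We include the argument as Theorem \ref{t:paths}.

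\subsection{Outline}

Section \ref{s:paths} treats non-intersecting paths. Section \ref{s:main}, which is independent of it, proves the main theorem. Section \ref{s:examples} checks the hypotheses for the Airy$_2$ process and gives the two counterexamples.

\section{Non-intersecting paths on a weighted graph}\label{s:paths}

Take a finite directed acyclic graph with edge weights $w_e$, a set of sources $\mathcal X$ and a set of sinks $\mathcal Y$. A path $\pi$ runs from $\pi(b)\in\mathcal X$ to $\pi(d)\in\mathcal Y$, and $w(\pi)$ is the product of its edge weights. Put $\cw(x,y)=\sum_{\pi:x\to y}w(\pi)$. Given functions $\psi_1,\dots,\psi_N$ on $\mathcal X$ and $\varphi_1,\dots,\varphi_N$ on $\mathcal Y$, let
\[
\Wt(\pi_1,\dots,\pi_N)=\det[\psi_i(\pi_j(b))]_{i,j=1}^N\;\det[\varphi_i(\pi_j(d))]_{i,j=1}^N\;\prod_{j=1}^Nw(\pi_j),
\]
and let $Z$ be the sum of $\Wt$ over all sets of $N$ vertex-disjoint paths. Define $\widetilde\cw$ and $\widetilde Z$ in the same way from other weights $\tilde w_e$. If $\tilde w_e=f(e)w_e$, then $\widetilde Z/Z$ is the expectation of $\prod_j\prod_{e\in\pi_j}f(e)$ under the signed measure $\Wt/Z$.

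Let $\Psi$ be the matrix with rows $\psi_i$ and $\Phi$ the matrix with columns $\varphi_j$. Set $K=\cw\Phi\Psi$ and $\cw^{-1}K=\Phi\Psi$.

\begin{theorem}\label{t:paths}
If the biorthogonality relation $\Psi\cw\Phi=I$ holds, then
\[
\widetilde Z/Z=\det\big(I-K+\widetilde\cw\cw^{-1}K\big)_{L^2(\mathcal X)}.
\]
\end{theorem}

\begin{proof}
We have $(\Psi\cw\Phi)_{i,j}=\sum_\pi\psi_i(\pi(b))w(\pi)\varphi_j(\pi(d))$. By the Cauchy-Binet identity, $N!\det(\Psi\cw\Phi)$ is the sum of $\Wt$ over all ordered $N$-tuples of paths. The intersecting tuples cancel, by the involution of Lindstr\"om, Gessel and Viennot \cite{Lin,GV}. Namely, order the vertices, take the least vertex lying on two or more paths, and exchange the parts after it of the two lowest-numbered paths through it. This preserves the multisets of vertices and edges used, and swaps two columns of the second determinant in $\Wt$.

Hence $Z=\det(\Psi\cw\Phi)=1$, and likewise $\widetilde Z=\det(\Psi\widetilde\cw\Phi)$. By the cyclic property,
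\[
\widetilde Z=\det\big(I+\Psi(\widetilde\cw-\cw)\Phi\big)=\det\big(I+(\widetilde\cw-\cw)\Phi\Psi\big)=\det\big(I-K+\widetilde\cw\cw^{-1}K\big).\qedhere
\]
\end{proof}

\section{From extended kernels to path-integral kernels}\label{s:main}

\subsection{Facts about Fredholm determinants}

For trace class operators $S,T$ on a separable Hilbert space,
\[
\det\big((I+S)(I+T)\big)=\det(I+S)\det(I+T)\qquad\text{and}\qquad\det(I+T)=\prod_k(1+\lambda_k),
\]
where the $\lambda_k$ are the eigenvalues of $T$ with algebraic multiplicity \cite[Chapter 3]{Simon}. In particular $\det(I+T)=1$ if $T$ is nilpotent. The second formula also gives the \emph{cyclic property}: if $B$ and $C$ are bounded operators in opposite directions between two Hilbert spaces, and $BC$ and $CB$ are trace class, then
\begin{equation}\label{e:cyc}
\det(I-CB)=\det(I-BC).
\end{equation}
Indeed, for $\lambda\neq0$ the operator $B$ maps $\ker(\lambda-CB)^m$ injectively into $\ker(\lambda-BC)^m$, and $C$ does the reverse.

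\subsection{Assumptions}

Let $(X,\mu)$ be a measure space with $L^2(X)$ separable. We are given multiplication operators $Q_i$, integral kernels $K_i$, and, for $i<j$, integral kernels $\cw_{i,j}$ and $\cw_{j,i}K_i$. The last is a single symbol, since no backward operator $\cw_{j,i}$ is assumed to exist. We follow the conventions of \cite{BCR}: integral operators are identified with their kernels, and the products of kernels that we write are understood to exist and to be associative. The individual factors need not be bounded. The extended kernel is defined by \eqref{e:ext}.

\begin{assumption}\label{a:alg}
The semigroup, right-invertibility and reversibility relations listed in Theorem \ref{t:intro} hold.
\end{assumption}

\begin{assumption}\label{a:an}
There are multiplication operators $V_i,V_i',U,U'$ such that, for all $i,j$:
\begin{enumerate}[label=(\roman*)]
\item $V_i'V_iQ_i=Q_i$ and $\cw_{i,1}K_1U'U=\cw_{i,1}K_1$.
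\item The operators $\sN_{i,j}:=\uno{i<j}V_iQ_i\cw_{i,j}V_j'$ and $V_iQ_i\cw_{i,j}K_jV_j'$ are trace class, and so is $U(K_1-\oQ_1\cw_{1,2}\cdots\oQ_n\cw_{n,1}K_1)U'$.
\item The operators $\sA_i:=V_iQ_i\cw_{i,1}K_1U'$ and $\sB_j:=U\cw_{1,j}V_j'$ are bounded.
\end{enumerate}
\end{assumption}

The conjugating operators serve to make the determinants well defined. On a first reading they can all be taken to be $I$.

\begin{remark}\label{r:compare}
We compare these hypotheses with those of \cite{BCR}, where $U$ is called $U_{t_1}$.

The algebraic hypotheses stated there are the semigroup property and, for $i\le j$,
\begin{equation}\label{e:bcr}
\cw_{i,j}\cw_{j,i}K_i=K_i,\qquad \cw_{i,j}K_j=K_i\cw_{i,j}.
\end{equation}
It is also assumed that $K_1U'U=K_1$. These give each of our three relations involving $\cw_{i,1}K_1$ after multiplication on the left by $\cw_{1,i}$. So they give the relations themselves when $\cw_{1,i}$ is injective.

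With or without injectivity, the proof in \cite{BCR} uses all three in our form. Right-invertibility is needed in the last line of the proof of Lemma 3.1. Reversibility is the iterate of $\cw_{i,j-1}K_{j-1}\cw_{j-1,j}=\cw_{i,j}K_j$, which is applied there for every $i$. The relation for $U'U$ is needed to split an operator into the two factors called $\sW_3$ and $\sW_4$.

That proof then applies \eqref{e:cyc}, stated for bounded operators, to $\sW_3$ and $\sW_4$. Their boundedness implies (iii), because $\sA$ is the first column of $(I+\sN)\sW_3$ and $\sB$ is the first row of $\sW_4$. Finally, (ii) is part of Assumption 3 of \cite{BCR}. We need neither Assumption 1 of that paper (cf.\ \cite[Appendix A.2]{MQR}) nor the cases $i>1$ of its Assumption 3(iii).
\end{remark}

\subsection{The identity and its proof}

Let $V$ and $V'$ be the diagonal matrices with entries $V_i$ and $V_i'$. As in \cite[Remark 3.4]{BCR}, the determinants in Theorem \ref{t:intro} are to be computed after conjugation.

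\begin{theorem}\label{t:main}
Under Assumptions \ref{a:alg} and \ref{a:an},
\begin{multline}\label{e:main}
\det\big(I-VQ\Kext V'\big)_{L^2(X)^n}\\
=\det\big(I-U(K_1-\oQ_1\cw_{1,2}\oQ_2\cdots\cw_{n-1,n}\oQ_n\cw_{n,1}K_1)U'\big)_{L^2(X)}.
\end{multline}
\end{theorem}

\begin{proof}
Add a time $0$ by setting $\cw_{0,0}=I$ and $\cw_{0,j}=\cw_{1,j}$ for $j\ge1$. Define
\[
G_n=\cw_{n,1}K_1,\qquad G_{j-1}=\cw_{j-1,j}\oQ_jG_j\quad(1\le j\le n),
\]
so that $G_0$ is the long product in \eqref{e:main}. For $i<j$ the semigroup property gives $\cw_{i,j}Q_jG_j=\cw_{i,j}G_j-\cw_{i,j-1}G_{j-1}$. Summing over $j$ and using right-invertibility,
\begin{equation}\label{e:tel}
\sum_{j=i+1}^n\cw_{i,j}Q_jG_j=\cw_{i,1}K_1-G_i\qquad(0\le i\le n).
\end{equation}

Regard $\sA$ as a column and $\sB$ as a row, and let $\sC$ be the column with entries $V_iQ_iG_iU'$. Multiply \eqref{e:tel} on the right by $U'$, and on the left by $V_iQ_i$ if $i\ge1$ or by $U$ if $i=0$. Since $Q_j=V_j'V_jQ_j$, the two cases read
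\begin{equation}\label{e:two}
\sN\sC=\sA-\sC\qquad\text{and}\qquad\sB\sC=U(K_1-G_0)U'.
\end{equation}
Reversibility and Assumption \ref{a:an}(i) give $\sA_i\sB_j=V_iQ_i\cw_{i,j}K_jV_j'$. Hence
\begin{equation}\label{e:fac}
I-VQ\Kext V'=I+\sN-\sA\sB=(I+\sN)(I-\sC\sB).
\end{equation}

By Assumption \ref{a:an}(ii), $\sN$, $\sA\sB$ and $\sB\sC$ are trace class. Since $\sN$ is strictly upper triangular, $\det(I+\sN)=1$. Reading $\sC=\sA-\sN\sC$ from the bottom row up, we see that $\sC$ is bounded because $\sA$ is, and that $\sC\sB$ is trace class because $\sA\sB$ is. So \eqref{e:fac} and \eqref{e:cyc} give
\[
\det(I-VQ\Kext V')=\det(I-\sC\sB)=\det(I-\sB\sC),
\]
which is \eqref{e:main} by \eqref{e:two}.
\end{proof}

\begin{remark}\label{r:after}
Assumption \ref{a:an}(iii) is needed only for the last equality. Without it the two sides of \eqref{e:main} are still $\det(I-\sC\sB)$ and $\det(I-\sB\sC)$, so any other justification of the cyclic property for this pair will do.
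\end{remark}

\section{An example and two counterexamples}\label{s:examples}

\subsection{The Airy$_2$ process}

This example shows that Assumption \ref{a:an}(iii) allows unbounded $\cw_{i,j}$. Take $\cw_{i,j}=e^{(t_i-t_j)H}$ and $K_i=\KAi$. Let each $Q_i$ be multiplication by a bounded function vanishing on $(-\infty,a]$, and choose $V_i=V_i'=P_a$ and $U=U'=I$. Assumption \ref{a:alg} follows from the spectral theorem.

For $t>0$ one has \cite{Ok}
\[
e^{-tH}(x,y)=\frac1{\sqrt{4\pi t}}\exp\Big(-\frac{(x-y)^2}{4t}-\frac{t(x+y)}2+\frac{t^3}{12}\Big).
\]
If $M$ is multiplication by $1+e^{-2tx}$, then $P_ae^{-tH}M$ and $M^{-1}e^{-tH}$ have square integrable kernels, so their product is trace class. Thus $P_ae^{-tH}$ is trace class for every $t>0$. So is $P_ae^{sH}\KAi=(P_ae^{-tH})(e^{(s+t)H}\KAi)$ for every real $s$, as we see by taking $t>|s|$.

It follows that $\sN$ and $\sA$ are trace class and that $\sB$ is bounded. By the algebraic identities \eqref{e:two}, $\sC$ and $U(K_1-G_0)U'$ are trace class as well. This verifies Assumption \ref{a:an}. The choice $Q_i=P_{s_i}$ gives the equality of \eqref{e:airy1} and \eqref{e:airy2}.

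\subsection{Failure without the algebraic hypothesis}

Let $X$ be one point and $n=2$. Take
\[
\cw_{1,2}=K_1=\cw_{2,1}K_1=0,\qquad K_2=Q_1=Q_2=1.
\]
The semigroup property and \eqref{e:bcr} hold, and every analytic condition is trivial. But $\Kext=\operatorname{diag}(0,1)$, so the left side of \eqref{e:main} is $0$ and the right side is $1$. Thus \eqref{e:bcr} cannot replace the last two relations of Assumption \ref{a:alg}.

\subsection{Failure without the boundedness hypothesis}

Let $X=\{0,1,2,\dots\}$ with counting measure, and let $n=2$. Let $S$ be the shift $e_k\mapsto e_{k+1}$ and $E$ the orthogonal projection onto $e_0$. The operator $R=I-\frac12S^*$ has a bounded inverse. Take
\[
K_1=S+\tfrac12E,\quad K_2=S,\quad \cw_{1,2}=R^{-1},\quad\cw_{2,1}K_1=RK_1,\quad Q_1=0,\quad Q_2=I.
\]
All of these are bounded. Since $RK_1=S-\frac12(I-E)=K_2R$, both \eqref{e:bcr} and Assumption \ref{a:alg} hold.

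Let $De_k=2^{-k^2}e_k$. Choose $V_1=I$ and $V_2=U=D$, and let the primed operators be their inverses. The weighted shift $T=DSD^{-1}$ has summable weights $2^{-2k-1}$, so it is trace class. The non-zero operators in Assumption \ref{a:an}(ii) are $T$, $DRK_1$ and $T+\frac12E$, and all three are trace class. Assumption 3 of \cite{BCR} asks in addition that $U_{t_2}RK_1D^{-1}$ be trace class. This holds for $U_{t_2}=D^2$, which makes the operator $D(T-\frac12(I-E))$.

So all the hypotheses stated in \cite{BCR} hold, as do all of ours except Assumption \ref{a:an}(iii). But $T$ is strictly lower triangular, and the two sides of \eqref{e:main} are
\[
\det(I-T)=1\qquad\text{and}\qquad\det\big(I-T-\tfrac12E\big)=\tfrac12.
\]

\end{document}
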